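\documentclass[numberwithinsect,a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\title{On finding induced patterns and evaluating queries with sparse negation}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{On induced patterns and queries with sparse negation}
\authorrunning{Claude}

\newcommand{\sol}{\mathrm{sol}}
\newcommand{\subw}{\mathrm{subw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\imn}{\mathrm{imn}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
A conjunctive query with negation asks for an assignment that uses an allowed tuple of every positive relation and no tuple of any negated relation. Without negation, an instance of size $M$ and submodular width $w$ can be solved in time roughly $M^w$. The same bound is known when the negated relations have bounded degree, whereas negated order relations make even acyclic queries W[1]-hard. We locate the boundary between these two behaviours. We show that biclique-free relations can be negated at no cost in the exponent, both for deciding the query and for approximately counting its solutions. For a hereditary class of relations of fixed arity, negation preserves fixed-parameter tractability if the class is semi-ladder-free, and causes W[1]-hardness otherwise. It follows that induced copies of bounded-treewidth patterns can be found and approximately counted in FPT-time on a subgraph-closed class of graphs exactly when the class is biclique-free, unless $\mathrm{FPT}=\mathrm{W[1]}$. On degenerate graphs we remove the gap between induced and non-induced approximate counting left by Bressan and Roth, and we classify the tractable classes of colored patterns. Our algorithms follow the use of independence covering families by Agrawal, Hait, and Mouawad. Small families of this kind do not exist on biclique-free graphs, and we replace them by families of polylogarithmically many sub-instances in which almost all solutions are free of conflicts.
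\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \textsc{Constraint Satisfaction (CSP)} problem with negation consists of a set of variables, a domain, \emph{positive constraints}, which list allowed tuples, and \emph{negated constraints}, which specify forbidden tuples. In database terms, this is a conjunctive query with negation. We call an assignment a \emph{solution} if it satisfies the positive constraints, and a \emph{clean solution} if it also avoids all forbidden tuples. The parameter $k$ is the number of variables plus the number of constraints.

The problem is well understood without negation. Marx~\cite{Marx13} proved that, under the Exponential Time Hypothesis (ETH), it is fixed-parameter tractable (FPT) on a recursively enumerable class of hypergraphs exactly when the class has bounded submodular width. For an instance with $M$ tuples and submodular width $w$, Abo Khamis, Ngo, and Suciu~\cite{ANS17} obtained the running time $M^w$, up to polylogarithmic factors and a function of $k$.

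Negated constraints can destroy tractability, since they express \textsc{Independent Set}. One remedy is to restrict how their scopes overlap~\cite{CI24,FGRZ22,ZFOK24}. Another is to allow arbitrary scopes and restrict the negated relations. Papadimitriou and Yannakakis~\cite{PY99} showed that acyclic queries remain FPT when constraints $x\neq y$ are added, and become W[1]-hard when constraints $x<y$ are added. Koutris et al.~\cite{KMRS17} extended the positive result to further queries. Abo Khamis et al.~\cite{ANOS19} proved that negated relations of bounded degree do not change the exponent $w$.

The same issue separates \textsc{Subgraph Isomorphism} from \textsc{Induced Subgraph Isomorphism}. Color coding~\cite{AYZ95} finds a copy of a pattern $H$ of bounded treewidth in FPT-time in any graph. An induced copy must also satisfy one negated constraint for each non-edge of $H$. Cai, Chan, and Chan~\cite{CCC06} handled these constraints on degenerate graphs by random separation. On $n$-vertex degenerate graphs, Bressan and Roth~\cite{BR21} approximate the number of copies of $H$ in time $n^{\tau_1(H)+o(1)}$, where $\tau_1$ is the dag treewidth. For induced copies their bound is $n^{\imn(H)+1+o(1)}$, where $\imn$ is the induced matching number, and this exponent is unbounded already for paths. They leave the classification of approximate pattern counting in degenerate graphs open.

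Less is known on biclique-free graphs. Algorithms exist for problems in which the chosen vertices only have to be pairwise non-adjacent, see for instance~\cite{DMS26,LM26}. The recent first-order model checking algorithm for monadically dependent classes~\cite{DMT26} does not apply, because the $1$-subdivisions of all graphs form a biclique-free class that is not monadically dependent.

All of these results are cases of one question: \emph{which relations can be negated, on arbitrary scopes, without making tractable instances hard?} We answer it for every hereditary class of relations of fixed arity, and show the following:
\begin{itemize}
\item If the negated relations are biclique-free, then clean solutions can be detected and approximately counted with the same exponent $w$ as for the positive constraints alone (Theorem~\ref{thm:biclique}).
\item If the negated relations are semi-ladder-free and have arity at most $r$, then both tasks can be solved with exponent $w+r$ (Theorem~\ref{thm:ladder}).
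\item For every other hereditary class of relations of fixed arity, detection is W[1]-hard even if the positive constraints have disjoint scopes (Theorem~\ref{thm:hard}).
\item Induced copies of bounded-treewidth patterns can be detected and approximately counted in FPT-time on biclique-free graphs, and in almost linear time if the pattern is a forest. On every other subgraph-closed class, detection is W[1]-hard (Theorem~\ref{thm:induced} and Corollary~\ref{cor:monotone}).
\item On degenerate graphs, induced copies can be approximately counted with an exponent $\omega(H)\leq\tau_1(H)$. Under ETH, boundedness of $\omega$ characterizes the tractable classes of colored patterns (Theorems~\ref{thm:degenerate} and~\ref{thm:colored}).
\end{itemize}
For comparison, counting independent sets of size $k$ \emph{exactly} is FPT on a subgraph-closed class only if the class is nowhere dense, assuming ETH~\cite{BGMR23}. Our last result settles the question of Bressan and Roth for induced copies of colored patterns and of cores. We do not obtain a classification for arbitrary uncolored patterns.

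Our starting point is the work of Agrawal, Hait, and Mouawad~\cite{AHM22} on token reconfiguration. It relies on the following objects, introduced by Lokshtanov et al.

\begin{theorem}[\cite{LPSSZ20}]\label{thm:lpssz}
Given an $n$-vertex $d$-degenerate graph and $k\geq 1$, one can compute in FPT-time a family of $(kd)^{O(k)}\log n$ independent sets such that each independent set of size at most $k$ lies inside one of them. Such a family is called an \emph{independence covering family}.
\end{theorem}

The idea of~\cite{AHM22} is to choose one member of the family for each of the $\ell$ steps of a solution. The number of choices grows like $(\log n)^\ell$, which is affordable. Once they are made, non-adjacency needs no further attention, and what remains is solved by propagating constraints. The same reasoning handles negated binary relations of bounded degeneracy.

Theorem~\ref{thm:lpssz} does not extend to biclique-free graphs (cf.~\cite{LPSSZ20}). The polarity graph of a projective plane has no $4$-cycle, has $\Omega(n^k)$ independent sets of size $k$ for fixed $k$, and has independence number $O(n^{3/4})$. Any covering family for it therefore has $\Omega(n^{k/4})$ members. We keep the plan of~\cite{AHM22} and change the covering family in two ways. Its members are sub-instances of the given positive instance, and they only need to be \emph{almost} free of conflicts. We build them by a bounded number of successive choices, each with logarithmically many options. Splitting an instance according to heavy values is a familiar step in join algorithms~\cite{ANS17,Marx13}, and semi-ladders were introduced into parameterized algorithms by Fabia\'nski et al.~\cite{FPST19}. Table~\ref{tab:status} compares the resulting bounds.

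\begin{table}[h]
\centering
\caption{Running times, up to lower-order factors and functions of the parameters. The columns describe the negated relations or the host graph. New bounds are in bold.}\label{tab:status}
\begin{tabular}{|l|c|c|c|}
\hline
 & Degenerate & Biclique-free & Semi-ladder-free\\
\hline
Clean solution & $M^w$ (binary case) & $\boldsymbol{M^w}$ & $\boldsymbol{M^{w+r}}$\\
\hline
Finding induced $H$ & $n^{\tw(H)+1}$, $\boldsymbol{n^{\omega(H)}}$ & $\boldsymbol{(n+m)^{\subw(H)}}$ & $\boldsymbol{(n+m)^{\subw(H)+2}}$\\
\hline
Approx.\ counting & $n^{\imn(H)+1}$, $\boldsymbol{n^{\omega(H)}}$ & $\boldsymbol{(n+m)^{\subw(H)}}$ & $\boldsymbol{(n+m)^{\subw(H)+2}}$\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:prelims} fixes notation and defines our covering families. Sections~\ref{sec:biclique} and~\ref{sec:ladder} construct them for biclique-free and for semi-ladder-free relations, respectively. Section~\ref{sec:hard} proves the matching hardness result, and Section~\ref{sec:induced} contains the consequences for induced patterns.

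\section{Preliminaries}\label{sec:prelims}

\subparagraph{Sets and functions.}
We write $[n]=\{1,\ldots,n\}$. The set of maps from $X$ to $D$ is $D^X$, and $\alpha|_Y$ is the restriction of $\alpha$ to $Y$. For a list of parameters $p$, we write $\Ot_p(x)$ for a quantity bounded by $f(p)\cdot x\cdot(\log x)^{f(p)}$ with $f$ computable. Since $(\log x)^c\leq x+c^{2c}$ for all large $x$ (see~\cite{AHM22}), a bound $\Ot_p(x^{O(1)})$ is an FPT bound. To \emph{estimate} a number means to compute it within a factor $1\pm\eps$. A randomized estimate must be correct with probability at least $2/3$.

\subparagraph{Instances.}
An instance $I$ has variables $V$, a domain $D$, positive constraints $(X,R)$, and negated constraints $(X,N)$, where $X\subseteq V$ is the \emph{scope} and $R,N\subseteq D^X$. Every variable occurs in some positive constraint. The set $\sol(I)$ consists of the maps $\alpha\in D^V$ with $\alpha|_X\in R$ for all positive constraints. Such a map \emph{violates} $(X,N)$ if $\alpha|_X\in N$, and it is \emph{clean} if it violates no negated constraint.

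The positive relations are listed and contain $M\geq2$ tuples in total. Our algorithms access the negated relations only through membership queries, which we count as single steps. If these relations are listed, we sort them first.

The hypergraph of $I$ has the scopes of the \emph{positive} constraints as its edges. Its \emph{submodular width} $\subw$ is the least $w$ with the following property. For every monotone submodular function $b$ on $2^V$ with $b(\emptyset)=0$ and $b(e)\leq1$ for all edges $e$, some tree decomposition has $b(B)\leq w$ for all bags $B$. If some tree decomposition has bags that are covered by at most $w$ edges each, then $\subw\leq w$.

\subparagraph{Sparse relations.}
A \emph{split} of $N\subseteq D^X$ is a partition of $X$ into non-empty sets $A$ and $B$. It lets us view $N$ as a subset of $D^A\times D^B$.

\begin{definition}
The relation $N$ is \emph{$t$-biclique-free} if no split admits sets $P\subseteq D^A$ and $Q\subseteq D^B$ of size $t$ with $P\times Q\subseteq N$.
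\end{definition}

\begin{definition}[cf.~\cite{FPST19}]
A \emph{semi-ladder} of length $\ell$ in $N$ consists of a split and of tuples $a_1,\ldots,a_\ell\in D^A$ and $b_1,\ldots,b_\ell\in D^B$ such that $(a_i,b_i)\notin N$ for all $i$, and $(a_i,b_j)\in N$ for all $j<i$. The \emph{semi-ladder index} of $N$ is the least $t\geq 1$ such that $N$ has no semi-ladder longer than $t$.
\end{definition}

A class of relations is \emph{biclique-free} if its members are $t$-biclique-free for a common $t$, and \emph{semi-ladder-free} if their indices are bounded. In a semi-ladder the $a_i$ are distinct, and so are the $b_i$. Hence a $t$-biclique-free relation has index less than $2t$. A relation in which every value occurs in at most $\Delta$ tuples per coordinate is $(\Delta+1)$-biclique-free.

\subparagraph{Join trees.}
A \emph{join tree} $J$ is a tree with at most $k$ nodes, together with a bag $B_u\subseteq V$ and a table $R_u\subseteq D^{B_u}$ for each node $u$. For every variable, the nodes whose bags contain it must form a non-empty subtree. We let $\sol(J)$ be the set of $\alpha\in D^V$ with $\alpha|_{B_u}\in R_u$ for all $u$. The \emph{size} of $J$ is the total number of rows in its tables. For an edge $uv$ of the tree, $V_{uv}$ denotes the set of variables that occur only on the side of $u$.

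\begin{proposition}\label{prop:markov}
Let $J$ have size at most $L\geq2$, and let $\alpha$ be uniformly distributed in $\sol(J)\neq\emptyset$.
\begin{enumerate}
\item Let $uv$ be an edge and $S=B_u\cap B_v$. Given the values of $\alpha$ outside $V_{uv}$, the distribution of $\alpha|_{V_{uv}}$ depends only on $\alpha|_S$.
\item In time $L\cdot(k\log L)^{O(1)}$ one can count the solutions that agree with each row, and one can draw $\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
The bags on the side of $u$ are contained in $V_{uv}\cup S$, and the other bags avoid $V_{uv}$. So $\alpha|_{V_{uv}}$ is uniform among the extensions of $\alpha|_S$ allowed by the tables on the side of $u$. The second item is the standard dynamic programming on a tree, with numbers bounded by $L^k$.
\end{proof}

The algorithm of~\cite{ANS17} computes a table for each bag of each of a bounded number of tree decompositions. After filtering every table by the constraints inside its bag, its output can be described as follows.

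\begin{theorem}[\cite{ANS17}]\label{thm:panda}
Given an instance $I$ of submodular width $w$, one can compute in time $\Ot_k(M^w)$ join trees $J_1,\ldots,J_p$ such that $\sol(I)=\sol(J_1)\cup\cdots\cup\sol(J_p)$, where $p$ is bounded by a computable function of $k$.
\end{theorem}

\begin{definition}\label{def:family}
Fix the negated constraints and let $0<\eps\leq1/2$. An \emph{$\eps$-covering family} for a join tree $J$ is a family $\mathcal F$ of join trees such that:
\begin{enumerate}
\item the sets $\sol(J')$, for $J'\in\mathcal F$, are non-empty, pairwise disjoint subsets of $\sol(J)$, and their union contains all clean solutions of $J$; and
\item for each $J'\in\mathcal F$, at most an $\eps$-fraction of $\sol(J')$ is not clean.
\end{enumerate}
\end{definition}

\section{FPT algorithm for biclique-free negation}\label{sec:biclique}

Throughout this section all negated relations are $t$-biclique-free. We fix $0<\eps\leq 1/2$ and set
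\[
\eta=\frac{\eps}{3k},\qquad \delta=\frac{\eta^{t^2}}{t^2}.
\]
A negated constraint whose scope lies in one bag can be enforced by deleting rows. Our plan is to move variables into neighboring bags whenever this does not enlarge the tables. When no such move concerns a substantial part of the solutions, the remaining constraints will rarely be violated.

Let $\alpha$ be uniform in $\sol(J)\neq\emptyset$. Consider an edge $uv$ of the tree and a variable $x\in B_u\setminus B_v$, and put $S=B_u\cap B_v$. Let $s\in D^S$ have positive probability. A value $z$ is \emph{heavy at $s$} if
\[
\Pr\bigl[\alpha(x)=z \bigm| \alpha|_S=s\bigr]\geq\delta .
\]
At most $1/\delta$ values are heavy at each $s$. The triple $(x,u,v)$ is \emph{concentrated} if $\alpha(x)$ is heavy at $\alpha|_S$ with probability at least $\eta$. These notions always refer to the current tables. The procedure $\textsc{Cover}(J)$ works as follows.

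\begin{enumerate}
\item For each negated constraint $(X,N)$ and each node $u$ with $X\subseteq B_u$, delete the rows $\rho\in R_u$ with $\rho|_X\in N$.
\item While $\sol(J)\neq\emptyset$ and some triple $(x,u,v)$ is concentrated:
\begin{enumerate}
\item For each $s$, list the values $z_1(s),z_2(s),\ldots$ that are heavy at $s$.
\item For each $j\leq1/\delta$, build $J_j$ from a copy of $J$. In $R_u$, keep only the rows $\rho$ with $\rho(x)=z_j(\rho|_S)$. Add $x$ to $B_v$ and extend each row $\rho\in R_v$ by $x\mapsto z_j(\rho|_S)$, deleting the row if this value is undefined. Call $\textsc{Cover}(J_j)$.
\item In $J$, delete the rows $\rho\in R_u$ for which $\rho(x)$ is on the list of $\rho|_S$.
\end{enumerate}
\item If $\sol(J)\neq\emptyset$, output $J$.
\end{enumerate}

Each $J_j$ is a join tree, because $x$ is added to a neighbor of a bag that contains it. Its size is at most that of $J$. Let $L\geq2$ bound the size of the initial join tree. We establish three properties:
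\begin{itemize}
\item \textbf{Size:} the procedure makes only polylogarithmically many calls.
\item \textbf{Coverage:} the output satisfies the first condition of Definition~\ref{def:family}.
\item \textbf{Cleanness:} the output satisfies the second condition of Definition~\ref{def:family}.
\end{itemize}

\begin{lemma}[Size]\label{lem:size}
The procedure makes $(k\log L/\eps)^{O(k^2t^2)}$ calls and runs in time $L\cdot(k\log L/\eps)^{O(k^2t^2)}$.
\end{lemma}
\begin{proof}
A call starts with at most $L^k$ solutions, and each iteration of Step~2 removes at least an $\eta$-fraction of them. So a call performs at most $1+(k\ln L)/\eta$ iterations, each with at most $1/\delta$ recursive calls. The sum of the bag sizes grows by one from a call to its children and never exceeds $k^2$. Hence the recursion has depth at most $k^2$, which gives the bound on the number of calls. By Proposition~\ref{prop:markov}, one iteration takes time $L\cdot(k\log L)^{O(1)}/\delta$ outside its recursive calls.
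\end{proof}

\begin{lemma}[Coverage]\label{lem:cover}
The output join trees have non-empty, pairwise disjoint solution sets. These sets are contained in $\sol(J)$ and contain all of its clean solutions.
\end{lemma}
\begin{proof}
Step~1 removes only solutions that are not clean. In Step~2 we have
\[
\sol(J_j)=\{\alpha\in\sol(J) : \alpha(x)=z_j(\alpha|_S)\}.
\]
These sets are pairwise disjoint, and their union is exactly the set of solutions removed in Step~2(c). Whatever remains after the loop is output in Step~3. The claim follows by induction over the recursion, starting from the deepest calls.
\end{proof}

For the third property we need a weighted form of the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}, which has the usual proof.

\begin{lemma}\label{lem:kst}
Let $a$ and $b$ be independent random variables with finite ranges. Let $N$ be a set of pairs that contains no product of two sets of size $t$. Suppose that for every $(a',b')\in N$ we have $\Pr[a=a']\leq\delta$ and $\Pr[b=b']\leq\delta$. Then $\Pr[(a,b)\in N]\leq\eta$.
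\end{lemma}
\begin{proof}
Put $q=\Pr[(a,b)\in N]$, and take independent copies $a_1,\ldots,a_t$ of $a$ and $b_1,\ldots,b_t$ of $b$. Conditioning on $b_1$ and applying Jensen's inequality shows that all pairs $(a_i,b_1)$ lie in $N$ with probability at least $q^t$. Conditioning on $a_1,\ldots,a_t$ and applying it again shows that all $t^2$ pairs $(a_i,b_j)$ lie in $N$ with probability at least $q^{t^2}$.

In the latter event, two of the $a_i$ or two of the $b_j$ take the same value, and this value has probability at most $\delta$. Therefore $q^{t^2}\leq2\binom t2\delta\leq\eta^{t^2}$.
\end{proof}

\begin{lemma}[Cleanness]\label{lem:clean}
If $J$ is output, then at most an $\eps$-fraction of $\sol(J)$ is not clean.
\end{lemma}
\begin{proof}
Let $\alpha$ be uniform in $\sol(J)$ and fix a negated constraint $(X,N)$. As there are at most $k$ constraints, it suffices to show that $\alpha$ violates it with probability at most $3\eta$. If $X$ lies in a bag, then Step~1 has removed all violations.

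Otherwise, by the Helly property of subtrees, there are $x,y\in X$ whose subtrees are disjoint. Consider the shortest path from the subtree of $x$ to that of $y$. Let $uu'$ be its first edge and $v'v$ its last edge, which may be the same edge. Then $x\in B_u\setminus B_{u'}$ and $y\in B_v\setminus B_{v'}$. Put
\[
V_1=V_{uu'},\qquad V_2=V_{vv'},\qquad S_1=B_u\cap B_{u'},\qquad S_2=B_v\cap B_{v'}.
\]
We have $x\in V_1$ and $y\in V_2$. The side of $u$ in the edge $uu'$ and the side of $v$ in the edge $vv'$ have no node in common. Hence $V_1$ and $V_2$ are disjoint, and both avoid $S_1\cup S_2$.

Condition on the restriction $\gamma$ of $\alpha$ to $V\setminus(V_1\cup V_2)$. By Proposition~\ref{prop:markov}, the restrictions $\alpha|_{V_1}$ and $\alpha|_{V_2}$ are now independent. Moreover, $\alpha|_{V_i}$ has the same distribution as when we condition only on $\alpha|_{S_i}=\gamma|_{S_i}$.

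Let $A=X\cap V_1$ and $B=X\cap V_2$. Let $N_\gamma$ be the set of pairs $(a,b)\in D^A\times D^B$ such that
\begin{itemize}
\item $a$, $b$, and $\gamma|_{X\setminus(A\cup B)}$ together form a tuple of $N$;
\item $a(x)$ is not heavy at $\gamma|_{S_1}$, with respect to $(x,u,u')$; and
\item $b(y)$ is not heavy at $\gamma|_{S_2}$, with respect to $(y,v,v')$.
\end{itemize}
A product of two sets of size $t$ inside $N_\gamma$ would give such a product inside $N$ for the split $(A,X\setminus A)$, so there is none. For $(a,b)\in N_\gamma$, the event $\alpha|_A=a$ implies $\alpha(x)=a(x)$, and thus has conditional probability less than $\delta$. The same holds for the event $\alpha|_B=b$. By Lemma~\ref{lem:kst}, the pair $(\alpha|_A,\alpha|_B)$ lies in $N_\gamma$ with conditional probability at most $\eta$.

Averaging over $\gamma$, the probability that $\alpha$ violates the constraint while neither $\alpha(x)$ nor $\alpha(y)$ is heavy is at most $\eta$. Since no triple is concentrated, each of the two values is heavy with probability less than $\eta$. The total is at most $3\eta$.
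\end{proof}

Lemmas~\ref{lem:size},~\ref{lem:cover}, and~\ref{lem:clean} show that \textsc{Cover} computes an $\eps$-covering family of polylogarithmic size in time $\Ot_{k,t,\eps}(L)$. Our first main theorem follows.

\begin{theorem}\label{thm:biclique}
Let $I$ be an instance of submodular width $w$ whose negated relations are $t$-biclique-free.
\begin{enumerate}
\item One can decide deterministically in time $\Ot_{k,t}(M^w)$ whether $I$ has a clean solution.
\item The number of clean solutions has a randomized estimate in time $\eps^{-2}\cdot\Ot_{k,t}(M^w)$.
\item Given a join tree $J$ of size $L$ with $\sol(J)=\sol(I)$, this number has a deterministic estimate in time $\Ot_{k,t,\eps}(L)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C$ be the number of clean solutions. Take $J_1,\ldots,J_p$ from Theorem~\ref{thm:panda}, and compute a $\frac12$-covering family $\mathcal F_i$ for each $J_i$. Then $C>0$ if and only if some $\mathcal F_i$ is non-empty. This proves the first item.

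For the second item we use the method of Karp and Luby~\cite{KL83}. Assume that $C>0$, and let $W$ be the number of triples $(i,J',\alpha)$ with $J'\in\mathcal F_i$ and $\alpha\in\sol(J')$. By Proposition~\ref{prop:markov}, we can compute $W$ and draw such a triple uniformly. Each $i$ contributes at most $2C$ triples, so $W\leq2pC$. Accept a triple if $\alpha$ is clean and lies in no $\sol(J_h)$ with $h<i$. Every clean solution gives exactly one accepted triple, so the acceptance probability is $C/W\geq1/(2p)$. By Chebyshev's inequality, $O(p/\eps^2)$ trials suffice to estimate it.

For the third item, compute an $(\eps/2)$-covering family for $J$ and add up the numbers of solutions of its members. The sum lies between $C$ and $C/(1-\eps/2)\leq(1+\eps)C$.
\end{proof}

\section{FPT algorithm for semi-ladder-free negation}\label{sec:ladder}

We now assume that all negated relations have arity at most $r$ and semi-ladder index at most $t$. They may contain large bicliques, as equivalence relations do, so a violation can be likely even when no value is heavy. Instead of passing exact values between bags, we pass sets that are known to contain them.

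Root the join tree at a node $o$. For a node $u\neq o$ with parent $u'$, put $S_u=B_u\cap B_{u'}$ and $V_u=V_{uu'}$. Put $V_o=V$. For a negated constraint $c=(X,N)$, let $X_u=X\cap V_u$. For $b\in D^{X\setminus X_u}$, let
\[
N(b)=\{a\in D^{X_u} : (a,b)\in N\}.
\]
For every $c$, every $u\neq o$, and every $s\in D^{S_u}$, we maintain a set $F_{c,u}(s)\subseteq D^{X_u}$. It is initially all of $D^{X_u}$, and we store only the sets that have changed. These sets will satisfy the following condition.

\begin{itemize}
\item \textbf{Invariant:} every $\alpha\in\sol(J)$ has $\alpha|_{X_u}\in F_{c,u}(\alpha|_{S_u})$.
\end{itemize}

For any node $u$, the set $X_u$ is the disjoint union of the sets $X_v$ over the children $v$ of $u$ and of a subset $Y_u$ of $B_u$. For a row $\rho\in R_u$, define
\[
G_{c,u}(\rho)=\{\rho|_{Y_u}\}\times\prod_{v\text{ child of }u}F_{c,v}(\rho|_{S_v})\ \subseteq\ D^{X_u}.
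\]
The invariant implies that $\alpha|_{X_u}\in G_{c,u}(\alpha|_{B_u})$ for every solution $\alpha$.

A \emph{test} for $(c,u)$, where $u\neq o$, is a partial map $s\mapsto b(s)\in D^{X\setminus X_u}$ such that $F_{c,u}(s)\not\subseteq N(b(s))$ whenever $b(s)$ is defined. It \emph{captures} a row $\rho\in R_u$ if $b(\rho|_{S_u})$ is defined and $G_{c,u}(\rho)\subseteq N(b(\rho|_{S_u}))$. It captures a solution $\alpha$ if it captures the row $\alpha|_{B_u}$. We set $\eta=\eps/k^2$ and use the following version of \textsc{Cover}.

\begin{enumerate}
\item For each negated constraint $c=(X,N)$, delete the rows $\rho\in R_o$ with $G_{c,o}(\rho)\subseteq N$.
\item While $\sol(J)\neq\emptyset$ and some test for some $(c,u)$ captures at least an $\eta$-fraction of $\sol(J)$:
\begin{enumerate}
\item Copy $J$ and its sets. In the copy, keep only the captured rows of $R_u$, and replace $F_{c,u}(s)$ by $F_{c,u}(s)\cap N(b(s))$ wherever $b(s)$ is defined. Call \textsc{Cover} on the copy.
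\item In $J$, delete the captured rows of $R_u$.
\end{enumerate}
\item If $\sol(J)\neq\emptyset$, output $J$.
\end{enumerate}

\begin{lemma}[Coverage]\label{lem:cover2}
The invariant holds in every call, and the output satisfies the first condition of Definition~\ref{def:family}.
\end{lemma}
\begin{proof}
Deleting rows preserves the invariant. A captured solution $\alpha$ has $\alpha|_{X_u}\in G_{c,u}(\alpha|_{B_u})\subseteq N(b(\alpha|_{S_u}))$, so the invariant also holds in the copy. By the invariant, Step~1 removes only solutions that violate $c$. Step~2 divides the solutions between the copy and $J$. We conclude as in Lemma~\ref{lem:cover}.
\end{proof}

\begin{lemma}[Size]\label{lem:size2}
If $L\geq2$ bounds both $|D|$ and the size of $J$, then the procedure runs in time $L\cdot|D|^r\cdot(k\log L/\eps)^{O(k^2t)}$.
\end{lemma}
\begin{proof}
Consider a chain of nested calls. The input of the last call has a solution $\alpha$, and every test along the chain captures $\alpha$. Fix $(c,u)$ and put $s=\alpha|_{S_u}$. Let $b_1,\ldots,b_\ell$ be the values at $s$ of the tests for $(c,u)$ along the chain.

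Just before the $i$th of these tests, we have $F_{c,u}(s)=\bigcap_{j<i}N(b_j)$. By the definition of a test, this set has an element $a_i\notin N(b_i)$. If $\emptyset\neq X_u\neq X$, then the $a_i$ and $b_i$ form a semi-ladder, so $\ell\leq t$. Otherwise all $a_i$ or all $b_i$ are equal, which forces $\ell\leq1$. Hence the recursion has depth at most $k^2t$.

As in Lemma~\ref{lem:size}, each call performs at most $1+(k\ln L)/\eta$ iterations. For given $(c,u)$, a test that captures the most solutions is found by optimizing $b(s)$ separately for each $s$. Checking all values of $b$ against one row takes at most $|D|^r$ membership queries. So an iteration takes time $L\cdot|D|^r\cdot(k\log L)^{O(1)}$.
\end{proof}

\begin{lemma}[Cleanness]\label{lem:clean2}
If $J$ is output, then at most an $\eps$-fraction of $\sol(J)$ is not clean.
\end{lemma}
\begin{proof}
Let $\alpha$ be uniform in $\sol(J)$, and fix $c=(X,N)$. List the nodes other than $o$ as $u_1,\ldots,u_p$, with children before parents. For $0\leq j\leq p$, let $U_j$ be the set of those nodes among $u_1,\ldots,u_j$ whose parent is not among $u_1,\ldots,u_j$. The sets $X_u$ for $u\in U_j$ are pairwise disjoint. Let $P_j\subseteq D^X$ be the product of the sets $F_{c,u}(\alpha|_{S_u})$ for $u\in U_j$ and of the singletons $\{\alpha(x)\}$ for the remaining variables $x\in X$.

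We have $P_0=\{\alpha|_X\}$ and $P_p=G_{c,o}(\alpha|_{B_o})$. By Step~1, $P_p\not\subseteq N$. So if $\alpha$ violates $c$, then for some $j$ the event
\[
E_j:\qquad P_{j-1}\subseteq N\quad\text{and}\quad P_j\not\subseteq N
\]
occurs. We show that $\Pr[E_j]<\eta$. Summing over all $j$ and all $c$ then gives at most $k^2\eta=\eps$.

Let $u=u_j$ and $s=\alpha|_{S_u}$. We can write
\[
P_{j-1}=G_{c,u}(\alpha|_{B_u})\times Q\qquad\text{and}\qquad P_j=F_{c,u}(s)\times Q
\]
for a common set $Q\subseteq D^{X\setminus X_u}$. The factors of $Q$ come from variables outside $V_u$ and from nodes $v$ outside the subtree of $u$, and for such nodes $S_v\cap V_u=\emptyset$. Hence both $Q$ and $s$ are determined by the values of $\alpha$ outside $V_u$. Condition on these values.

If $F_{c,u}(s)\subseteq N(b)$ for all $b\in Q$, then $E_j$ does not occur. Otherwise fix $b\in Q$ with $F_{c,u}(s)\not\subseteq N(b)$. The event $E_j$ implies that $G_{c,u}(\alpha|_{B_u})\subseteq N(b)$. By Proposition~\ref{prop:markov}, the conditional probability of this inclusion is the same as when we condition only on $s$. Since $b$ is an admissible value for a test at $s$, this is at most the probability, given $s$, that a best test for $(c,u)$ captures $\alpha$. After averaging, $\Pr[E_j]$ is at most the fraction of solutions captured by that test. This fraction is less than $\eta$, because the loop has ended.
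\end{proof}

We may discard the domain elements that occur in no positive tuple. This does not increase semi-ladder indices and ensures that $|D|\leq kM$. The proof of Theorem~\ref{thm:biclique}, with Lemmas~\ref{lem:cover2},~\ref{lem:size2}, and~\ref{lem:clean2} supplying the covering families, now gives the following.

\begin{theorem}\label{thm:ladder}
Let $I$ be an instance of submodular width $w$ whose negated relations have arity at most $r$ and semi-ladder index at most $t$. One can decide in time $\Ot_{k,t}(M^{w+r})$ whether $I$ has a clean solution. The number of clean solutions has a randomized estimate in time $\eps^{-2}\cdot\Ot_{k,t}(M^{w+r})$.
\end{theorem}

\section{Hardness of negation with long semi-ladders}\label{sec:hard}

Fix $r\geq2$, and let $\Gamma$ be a class of finite structures $(D,N)$ with $N\subseteq D^r$. We assume that $\Gamma$ is \emph{hereditary}, that is, closed under isomorphism and under restriction to subsets of $D$. A \emph{$\Gamma$-instance} is an instance with domain $D$ in which every negated constraint applies some relation $N$ with $(D,N)\in\Gamma$ to a tuple of distinct variables.

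Suppose that $\Gamma$ is not semi-ladder-free. We reduce from \textsc{Multicolored Clique}, extending the argument for order comparisons in~\cite{PY99}. We first check that long semi-ladders can be produced efficiently.

\begin{lemma}\label{lem:ramsey}
Given $n\geq r$, one can compute in time polynomial in $n$ a structure $(D,N)\in\Gamma$ together with a semi-ladder of length $n$ in $N$.
\end{lemma}
\begin{proof}
There are finitely many splits, so one of them supports arbitrarily long semi-ladders in $\Gamma$. Given such a semi-ladder, color each set of indices $i_1<\cdots<i_r$ by recording two things about the entries of $a_{i_1},b_{i_1},\ldots,a_{i_r},b_{i_r}$: which of them are equal, and which $r$-tuples of them lie in $N$. The number of colors depends only on $r$. By Ramsey's theorem, some fixed color occurs on arbitrarily long monochromatic semi-ladders.

Keep $n$ indices of such a semi-ladder, and restrict the structure to the entries of their tuples. The result belongs to $\Gamma$. Any $r$ of its elements come from at most $r$ indices, so the color determines the structure up to isomorphism. The color is a constant that we build into the algorithm, which can then write the structure down.
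\end{proof}

\subparagraph*{Construction of $I$.}
Let $G$ be a graph with color classes $V_1,\ldots,V_q$, where $q\geq3$. By adding isolated vertices, we may assume that each class has $n\geq r$ vertices, numbered from $1$ to $n$. Take $(D,N)$ and the semi-ladder $a_1,\ldots,a_n$, $b_1,\ldots,b_n$ with split $(A,B)$ from Lemma~\ref{lem:ramsey}.

For each ordered pair of distinct colors $i,j$, create a tuple $x_{ij}$ of $|A|$ variables and a tuple $y_{ij}$ of $|B|$ variables. For $i<j$, add a positive constraint on $(x_{ij},y_{ij},x_{ji},y_{ji})$. It allows $(a_g,b_g,a_h,b_h)$ whenever vertex $g$ of $V_i$ is adjacent to vertex $h$ of $V_j$. For all pairwise distinct $i,j,j'$, add the negated constraint $(x_{ij},y_{ij'})\notin N$.

\begin{lemma}\label{lem:forward}
If $G$ has a multicolored clique, then $I$ has a clean solution.
\end{lemma}
\begin{proof}
Let the clique use vertex $g_i$ of $V_i$. Assign $a_{g_i}$ to every $x_{ij}$ and $b_{g_i}$ to every $y_{ij}$. The positive constraints hold. The negated constraints hold because $(a_{g_i},b_{g_i})\notin N$.
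\end{proof}

\begin{lemma}\label{lem:backward}
If $I$ has a clean solution, then $G$ has a multicolored clique.
\end{lemma}
\begin{proof}
A solution assigns to $(x_{ij},y_{ij})$ a pair $(a_g,b_g)$ for a unique index $g=g(i,j)$. The negated constraint on $(x_{ij},y_{ij'})$ rules out $g(i,j')<g(i,j)$. Exchanging $j$ and $j'$ gives $g(i,j)=g(i,j')$. So each color $i$ selects a single vertex, and the positive constraints say that the selected vertices are pairwise adjacent.
\end{proof}

The instance $I$ has $O(q^3)$ variables and constraints, and its positive scopes are pairwise disjoint. In particular, its submodular width is $1$. Together with Theorem~\ref{thm:ladder}, Lemmas~\ref{lem:forward} and~\ref{lem:backward} yield the classification.

\begin{theorem}\label{thm:hard}
Let $\Gamma$ be a hereditary class of relations of fixed arity. If $\Gamma$ is semi-ladder-free, then deciding whether a $\Gamma$-instance has a clean solution is FPT on every class of hypergraphs of bounded submodular width. Otherwise, the problem is W[1]-hard even when the positive scopes are pairwise disjoint.
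\end{theorem}

Deleting the diagonal tuples from a product of two sets of size $\ell$ leaves a semi-ladder of length $\ell$. So if $\Gamma$ is also closed under deleting tuples, then it is semi-ladder-free if and only if it is biclique-free. For such a class, negation either leaves the exponent $w$ unchanged or causes W[1]-hardness.

\section{Induced patterns in biclique-free and degenerate graphs}\label{sec:induced}

Let $G$ have $n$ vertices and $m$ edges, and let the pattern $H$ have $h$ vertices. Define
\[
N_G=\{(a,b) : a=b \text{ or } ab\in E(G)\}.
\]
Two sets of size $2t$ contain disjoint subsets of size $t$. So if $G$ has no $K_{t,t}$ subgraph, then $N_G$ is $2t$-biclique-free.

A homomorphism from $H$ to $G$ is an induced embedding exactly when it avoids $N_G$ on every non-adjacent pair of vertices of $H$. The number of induced copies is the number of induced embeddings divided by $|\mathrm{Aut}(H)|$. In the \emph{colored} version of the problem, each vertex of $G$ carries a color from $V(H)$, and $v\in V(H)$ must be mapped to a vertex of color $v$. Our algorithms apply to both versions, since colors are unary positive constraints. We write $\subw(H)$ for the submodular width of the hypergraph formed by the edges and the single vertices of $H$, so that $\subw(H)\leq\tw(H)+1$.

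\begin{theorem}\label{thm:induced}
Suppose that $G$ has no $K_{t,t}$ subgraph. Induced copies of $H$ can be detected in time $\Ot_{h,t}((n+m)^{\subw(H)})$, and their number has a randomized estimate in $\eps^{-2}$ times this bound. Their number has a deterministic estimate in time $\Ot_{h,t,\eps}(n^{\tw(H)+1}+m)$, and in time $\Ot_{h,t,\eps}(n+m)$ if $H$ is a forest.
\end{theorem}
\begin{proof}
Use one positive constraint for each vertex and each edge of $H$, and negate $N_G$ on each non-adjacent pair. The clean solutions are the induced embeddings, and $M=O(h^2(n+m))$. The first two bounds follow from Theorem~\ref{thm:biclique}.

An optimal tree decomposition of $H$ gives a join tree with at most $n^{\tw(H)+1}$ rows per table. For a forest we take the edges and the isolated vertices as bags, which gives $O(n+m)$ rows per table. The last item of Theorem~\ref{thm:biclique} then yields the deterministic estimates.
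\end{proof}

If $N_G$ only has bounded semi-ladder index, then Theorem~\ref{thm:ladder} gives detection and a randomized estimate with exponent $\subw(H)+2$.

\begin{corollary}\label{cor:monotone}
Let $\mathcal G$ be a subgraph-closed class of graphs. If $\mathcal G$ is biclique-free, then induced copies of bounded-treewidth patterns in graphs from $\mathcal G$ can be detected and approximately counted in FPT-time. Otherwise, detection is W[1]-hard even when the pattern is a matching.
\end{corollary}
\begin{proof}
The first part is Theorem~\ref{thm:induced}. In the second case $\mathcal G$ contains all bipartite graphs, on which \textsc{Induced Matching} is W[1]-hard~\cite{MS09}.
\end{proof}

On degenerate graphs we can do better, using the orientation technique of~\cite{Bre21,BLR23}. For an acyclic orientation $\vec H$ of $H$, let $R(v)$ be the set of vertices reachable from $v$, including $v$. Let $\mathcal R(\vec H)$ be the hypergraph on $V(H)$ whose edges are the sets $R(s)$ for the sources $s$. Define
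\[
\omega(H)=\max_{\vec H}\ \subw(\mathcal R(\vec H)).
\]
A dag tree decomposition of width $\tau$ gives a tree decomposition of $\mathcal R(\vec H)$ whose bags are unions of at most $\tau$ edges. Hence $\omega(H)\leq\tau_1(H)$.

We also have $\omega(H)\leq\max(1,\imn(H))$, so our exponent is always below the one in~\cite{BR21} for induced copies. To see this, take a minimal set $Z$ of sources from which all non-sources are reachable. By minimality, each $s\in Z$ has an out-neighbor that no other member of $Z$ reaches, and the corresponding edges form an induced matching. Now use a star whose central bag is $\bigcup_{s\in Z}R(s)$ and whose leaves are the edges of $\mathcal R(\vec H)$.

\begin{theorem}\label{thm:degenerate}
Suppose that $G$ is $d$-degenerate. Induced copies of $H$ can be detected in time $\Ot_{h,d}(n^{\omega(H)})$, and their number has a randomized estimate in $\eps^{-2}$ times this bound. Their number has a deterministic estimate in time $\Ot_{h,d,\eps}(n^{\tau_1(H)})$.
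\end{theorem}
\begin{proof}
Assume that $d\geq1$, and orient $G$ acyclically with out-degrees at most $d$. Every homomorphism from $H$ to $G$ preserves exactly one acyclic orientation $\vec H$, so we treat each orientation separately.

For every source $s$, create a positive constraint on $R(s)$ that lists the orientation-preserving homomorphisms of $\vec H[R(s)]$. There are at most $nd^{h-1}$ of them, since every vertex other than $s$ can be chosen among the out-neighbors of an earlier image. Each arc of $\vec H$ lies inside some $R(s)$. Thus the solutions are precisely the orientation-preserving homomorphisms of $\vec H$.

Negate $N_G$ on the non-adjacent pairs of $H$. As $G$ has no $K_{d+1,d+1}$ subgraph, Theorem~\ref{thm:biclique} applies. We add up the estimates over all orientations, after reducing their error probabilities by taking medians. For the deterministic estimate, a dag tree decomposition gives a join tree with at most $(nd^{h-1})^{\tau_1(H)}$ rows per table.
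\end{proof}

We finish by showing that $\omega$ is the right measure for colored patterns. The reduction is adapted from the one used for directed patterns in~\cite{BLR23}.

\begin{theorem}\label{thm:colored}
Let $\mathcal C$ be a recursively enumerable class of patterns, and let the parameter be $h+d$. If $\omega$ is bounded on $\mathcal C$, then colored induced copies of patterns from $\mathcal C$ can be detected and approximately counted in FPT-time. Otherwise, detection is not FPT unless ETH fails. If all members of $\mathcal C$ are cores, then the same holds without colors.
\end{theorem}
\begin{proof}
The first part is Theorem~\ref{thm:degenerate}. Suppose that $\omega$ is unbounded on $\mathcal C$. The hypergraphs $\mathcal R(\vec H)$ with $H\in\mathcal C$ form a recursively enumerable class of unbounded submodular width. By Marx's theorem~\cite{Marx13}, \textsc{CSP} without negation is not FPT on this class unless ETH fails. Given an instance of it, we find a suitable $\vec H$ by enumerating $\mathcal C$. We may assume that there is one relation $Q_s\subseteq D^{R(s)}$ for each source $s$.

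The vertices of $G$ of color $v$ are the pairs $(v,\beta|_{R(v)})$, where $\beta\in Q_s$ for a source $s$ that reaches $v$. For every arc from $u$ to $v$ in $\vec H$, join each vertex $(u,\beta)$ to $(v,\beta|_{R(v)})$. The graph $G$ has at most $hM$ vertices. In a topological order of the colors, each vertex has fewer than $h$ later neighbors, so $G$ is $h$-degenerate. Edges of $G$ only join colors that are adjacent in $H$, so every colored copy of $H$ is induced.

A solution $\alpha$ gives the colored copy $v\mapsto(v,\alpha|_{R(v)})$. Conversely, let $v\mapsto(v,\beta_v)$ be a colored copy. Following the arcs shows that $\beta_u|_{R(v)}=\beta_v$ whenever $v\in R(u)$. So $\alpha(v)=\beta_v(v)$ satisfies $\alpha|_{R(s)}=\beta_s$ for every source $s$. No other source reaches $s$, so $\beta_s\in Q_s$ and $\alpha$ is a solution.

Finally, suppose that $H$ is a core. The coloring is a homomorphism from $G$ to $H$, and its composition with any embedding of $H$ into $G$ is an automorphism of $H$. Composing the embedding with the inverse of this automorphism yields a colored copy. Hence the reduction remains correct when the colors are dropped.
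\end{proof}

\end{document}
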